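\documentclass[pra,twocolumn]{revtex4-1}
\usepackage{amsthm,amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\begin{document}

\title{Classifying Thouless Pumps at Fixed Hopping Range: Exact Band Flattening and the Generalized Creutz Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The charge carried by a two-band Thouless pump can be read off as a linking number in Bloch space. We ask how much of a pump this integer determines when the hopping range, the number of bands and the gap are all prescribed. We prove that every continuous family of gapped $N$-band chains of range $R$ can be deformed into a family with exactly flat bands, without lengthening the hopping or lowering the minimal gap. The deformation respects symmetries and comes from a gradient flow whose only stationary points are flat. We also prove that families with at most $2R(N-1)$ parameters can be compressed to range $R$, and that the underlying connectivity bound is sharp. It follows that two pumps of equal Chern number are always connected at the same range and within the same spectral window. In the generalized Creutz model, where only some couplings are available, the linking number is not a complete invariant. There the cycles are classified by cyclic words in two letters.
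\end{abstract}

\maketitle

\section{Introduction}

Topological band theory groups Hamiltonians that can be deformed into one another without closing a gap. Its usual first step is spectral flattening, which replaces a Bloch Hamiltonian $H$ by $H/|H|$. This step generally turns short-range hopping into hopping of infinite range, so the resulting classification does not say which deformations are possible with couplings of a given range. The difference can be essential. An isolated flat band with a nonzero Chern number cannot have finite-range hopping \cite{chen,sathe}, and neither can a fully flat two-band Hopf insulator \cite{liu}. Optimization followed by truncation gives approximately flat bands \cite{lee,shiga}.

A Thouless pump is a closed path of gapped one-dimensional Hamiltonians, and its charge per cycle is a Chern number $C$ \cite{thouless}. The Creutz ladder \cite{creutz} supports such cycles \cite{sun}. For a generalized ladder, Lv, Peng, Liu and Zheng \cite{lv} represented $C$ as the linking number of the loop traced by the Bloch vector with the relative trajectory of the origin. They illustrated this rule by schemes with $C=1$ and $2$, and it has since been applied to an extended Su-Schrieffer-Heeger chain \cite{dong}. Mong and Shivamoggi had used the same loop to derive the bulk-edge correspondence \cite{mong}. These works compute the invariant of a given cycle. They do not decide whether cycles with equal invariant can be connected, or at what cost in range and gap.

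Two earlier results come closest to this question. Alase, Cobanera, Ortiz and Viola \cite{alase} used Wiener-Hopf factorization to connect a single chain, by a local path, to a flat dimer model. Their endpoint is fixed by discrete data, so the construction cannot be continuous around a cycle with $C\neq0$. In topology, real polynomials without common real roots are known to approximate loops on spheres \cite{mostovoy,ky}, in the spirit of Segal's theorem \cite{segal}. In band language this concerns two bands and at most $2R$ parameters, and it gives neither flatness nor control of the gap. Polynomial loops of unbounded degree in compact groups and symmetric spaces are treated in Refs.~\cite{ps,cn}.

In this work we show that flattening at fixed range is possible for any number of bands and of parameters, with no loss of gap (Theorem~\ref{flat}). We then find exactly up to which dimension range $R$ reproduces the topology of unrestricted hopping (Theorem~\ref{range}). Together these results classify pumps at fixed range and gap (Theorem~\ref{pumps}).

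Section~\ref{sec2} contains the general theory. Section~\ref{sec3} refines the linking number to a complete invariant for the generalized Creutz ladder, and Sec.~\ref{sec4} applies the results to modulation schemes. We summarize in Sec.~\ref{sec5}.

\section{General formalism for finite-range phases and Thouless pumping}\label{sec2}

Fix $N\ge2$ orbitals per cell, $n$ filled bands with $1\le n<N$, and a range $R\ge1$. The Bloch Hamiltonians
\begin{equation}
H(k)=\sum_{|j|\le R}H_jz^j,\qquad z=e^{ik},\quad H_{-j}=H_j^\dag,
\end{equation}
form a real vector space $V_R$. We call $z^j$ the mode $j$ and write $\langle\cdot\rangle$ for the average over $k$. The inner product on $V_R$ is $\langle\Tr HH'\rangle$, and $\Pi_R$ is the truncation to modes $|j|\le R$.

We measure energies from a Fermi level in the gap. Let $\G_R\subset V_R$ consist of those $H$ that are invertible, with $n$ negative eigenvalues, at every $k$. Let $\G_\infty$ be defined in the same way for arbitrary continuous $H(k)$. For $\Lambda\ge1$, let $\G_R(\Lambda)\subset\G_R$ be the subset on which all band energies obey
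\begin{equation}\label{window}
\Lambda^{-1}\le|E|\le\Lambda ,
\end{equation}
and put $\G_R(\infty)=\G_R$. Any window $0<E_1\le|E|\le E_2$ takes this form in the energy unit $\sqrt{E_1E_2}$. The flat Hamiltonians, $H^2=\bm1$, form $\F_R=\G_R(1)$. A pump is a continuous loop in $\G_R$.

\subsection{Band flattening at fixed range}

\begin{theorem}\label{flat}
For every $1\le\Lambda\le\infty$, the space $\G_R(\Lambda)$ strongly deformation retracts onto $\F_R$. That is, all its members can be moved into $\F_R$ along paths in $\G_R(\Lambda)$ that depend continuously on the starting point, with the flat ones left fixed.

The same holds among the Hamiltonians invariant under any set of operations $H(k)\mapsto\pm UH(\pm k+k_0)U^\dag$, with or without complex conjugation, where $U$ is a constant unitary matrix.
\end{theorem}

For an integer $p\ge1$, we measure the departure from flatness by
\begin{equation}
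\Phi_p(H)=\left\langle\Tr\,(H^p-H^{-p})^2\right\rangle .
\end{equation}
This function is real analytic on $\G_R$ and vanishes exactly on $\F_R$. Its gradient flow in $V_R$ is
\begin{equation}\label{flow}
\frac{dH}{d\tau}=-2p\,\Pi_RQ,\qquad Q=H^{2p-1}-H^{-2p-1}.
\end{equation}
Because of the truncation, the flow could conceivably stop at a Hamiltonian with $Q\ne0$. The central observation is that it never does.

\begin{lemma}\label{crit}
If $H\in\G_R$ and $\Pi_RQ=0$, then $H^2=\bm1$.
\end{lemma}

\begin{proof}
By assumption $Q=Y+Y^\dag$, where $Y$ has only modes $j\ge R+1$. Its coefficients decay exponentially, since $Q$ is analytic in $k$. From $[H,Q]=0$ we get
\begin{equation}\label{split}
[H,Y]=-[H,Y^\dag].
\end{equation}
The left side has only positive modes and the right side only negative modes. Hence both vanish.

Write $HY=A+iB$ with $A$ and $B$ Hermitian. Both commute with $H$, and
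\begin{equation}
A=\tfrac12HQ=\sinh X,\qquad X=p\ln H^2 .
\end{equation}
Since $HY$ has only positive modes,
\begin{equation}\label{CR}
\langle A\rangle=0,\qquad \partial_kB=|D|A,
\end{equation}
where $|D|$ multiplies the mode $j$ by $|j|$.

The product $Y\partial_kH$ also has only positive modes, so $\langle\Tr Y\partial_kH\rangle=0$. Now $Y=H^{-1}A+iH^{-1}B$, with $H^{-1}A$ and $H^{-1}B$ Hermitian. Taking the imaginary part gives
\begin{equation}\label{im}
\langle\Tr BH^{-1}\partial_kH\rangle=0 .
\end{equation}
For $g$ holomorphic near the spectrum, Cauchy's formula and $[B,H]=0$ imply $\Tr B\,\partial_kg(H)=\Tr Bg'(H)\partial_kH$. Thus Eq.~(\ref{im}) says that $\langle\Tr B\,\partial_kX\rangle=0$. Integration by parts and Eq.~(\ref{CR}) turn this into $\langle\Tr X|D|A\rangle=0$.

We now use Douglas's formula, which can be checked on pairs of modes:
\begin{equation}\label{douglas}
\langle\Tr X|D|A\rangle=\iint\frac{dk\,dk'}{(2\pi)^2}\,
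\frac{\Tr (X-X')(A-A')}{|e^{ik}-e^{ik'}|^2}.
\end{equation}
Primes here denote values at $k'$. Let $X$ and $X'$ have eigenvalues $x_a$, $x'_b$ and eigenvectors $v_a$, $v'_b$. The numerator equals
\begin{equation}
\sum_{a,b}(x_a-x'_b)(\sinh x_a-\sinh x'_b)\,|v_a^\dag v'_b|^2 .
\end{equation}
This is at least $\Tr(X-X')^2$, because $\sinh$ has slope at least one. As the integral vanishes, $X$ is independent of $k$. Then $A=\langle A\rangle=0$, so $X=0$ and $H^2=\bm1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flat}]
We first show that each sublevel set $\{\Phi_p\le c\}$ is compact. On this set $\langle\Tr H^{\pm2p}\rangle\le c+2N$. The upper sign bounds $H$ in the finite-dimensional space $V_R$, so $\|\partial_kH\|\le\ell$ for some $\ell$. If an eigenvalue has modulus $\epsilon$ at some $k$, then
\begin{equation}
\langle\Tr H^{-2p}\rangle\ge\frac1{2\pi}\int_0^1\frac{dx}{(\epsilon+\ell x)^{2p}} .
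\end{equation}
This diverges as $\epsilon\to0$, so the eigenvalues stay away from zero. Compactness follows, and the flow (\ref{flow}) exists for all $\tau\ge0$.

For convergence we use \L ojasiewicz's argument \cite{loj}. Near each zero, a nonnegative analytic function obeys $\|\nabla\Phi_p\|\ge\gamma\Phi_p^{\nu}$ with $\gamma>0$ and $1/2\le\nu<1$. By Lemma~\ref{crit} and compactness, a single pair $(\gamma,\nu)$ works on a whole sublevel set. Wherever $\Phi_p>0$ we then have
\begin{equation}
\frac{d\Phi_p}{d\tau}\le-\gamma^2\Phi_p^{2\nu},\qquad
\Big\|\frac{dH}{d\tau}\Big\|\le-\frac{\partial_\tau\Phi_p^{1-\nu}}{\gamma(1-\nu)} .
\end{equation}
The first inequality gives $\Phi_p\to0$ uniformly. The second bounds the remaining length of a trajectory by $\Phi_p^{1-\nu}/[\gamma(1-\nu)]$. The flow therefore converges uniformly on sublevel sets and extends continuously to $\tau=\infty$. This settles $\Lambda=\infty$.

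For finite $\Lambda$, choose $\Lambda'>\Lambda$ and put $\Lambda''=(\Lambda+\Lambda')/2$. A trajectory starting in $\G_R(\Lambda)$ always has $\Phi_p\le N\Lambda^{2p}$. Suppose that it reaches a point where the largest value of $\max(|E|,|E|^{-1})$ equals $\Lambda'$. There $\|\partial_kH\|\le R\Lambda'$ by Bernstein's inequality. Hence some eigenvalue has $\max(|E|,|E|^{-1})\ge\Lambda''$ on a fraction $\delta>0$ of the Brillouin zone, where $\delta$ depends only on $R,\Lambda,\Lambda'$. This requires
\begin{equation}
\delta\,(\Lambda''^{\,2p}-2)\le N\Lambda^{2p},
\end{equation}
which fails for large $p$. For such $p$, all these trajectories stay in $\G_R(\Lambda')$.

It remains to remove the margin $\Lambda'-\Lambda$. The set $\G_R(\Lambda)$ is compact and semialgebraic, hence triangulable \cite{bcr}, hence a retract of an open neighborhood in $V_R$ \cite{hatcher}. By compactness this neighborhood contains $\G_R(\Lambda')$ when $\Lambda'$ is close to $\Lambda$. Composing the flow with the retraction gives the required deformation.

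Finally, the listed symmetries are orthogonal maps of $V_R$ that preserve $\Phi_p$. The flow preserves their common fixed subspace, and the neighborhood retraction can be chosen inside that subspace.
\end{proof}

The symmetries include time reversal, particle-hole conjugation, chiral symmetry and inversion. They also cover superlattices. A chain of period $L$, with hopping matrices $t_{xy}$ that vanish for $|x-y|>R$, has the Bloch matrix $H_{xy}=\sum_{y'\equiv y}t_{xy'}z^{y'-x}$, with indices taken modulo $L$. These are exactly the Hermitian matrices of degree at most $R$ that obey $H_{xy}(k+2\pi/L)=e^{2\pi i(y-x)/L}H_{xy}(k)$. Theorem~\ref{flat} thus holds for any period, with the range counted in the original cells.

\subsection{Reduction of the hopping range}

An inclusion is called $d$-connected if every ball of dimension at most $d$, mapped into the larger space with its boundary in the smaller one, can be deformed into the smaller one with its boundary fixed. Proceeding cell by cell, any family over a finite complex of dimension at most $d$ can then be so deformed.

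\begin{theorem}\label{range}
The inclusion $\G_R\subset\G_\infty$ is $d_*$-connected but not $(d_*+1)$-connected, where
\begin{equation}
d_*=2R(N-1).
\end{equation}
\end{theorem}

Let $W$ be the Banach algebra of absolutely convergent Fourier series. Let $W_+$ and $W_-$ contain the modes $j\ge0$ and $j\le0$, and let $P_+$ project onto $W_+$. We may replace $\G_\infty$ by the space $\G_W$ of its members with entries in $W$. Indeed, Fej\'er means converge uniformly on compact families in either norm, so $\G_W\to\G_\infty$ is a weak homotopy equivalence.

By the Gohberg-Krein theorem \cite{gk}, each $H\in\G_W$ factorizes as
\begin{equation}\label{WH}
H=M_-\,\mathrm{diag}(z^{\kappa_1},\dots,z^{\kappa_N})\,M_+ ,
\end{equation}
where $M_\pm$ and their inverses have entries in $W_\pm$. The integers $\kappa_a$ are unique up to order. Taking the adjoint shows that they are symmetric under $\kappa\to-\kappa$ (see also Ref.~\cite{alase}). Define
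\begin{equation}
K_j(H)=\{u\in W_+^N:\ Hu\text{ has no mode above }j\}.
\end{equation}
By Eq.~(\ref{WH}), $u\in K_j$ exactly when each $(M_+u)_a$ is a polynomial of degree at most $j-\kappa_a$.

The operator $T_j(H)f=P_+(z^jHf)$ on $W_+^N$ has kernel $K_{-j-1}$, and its range is $L^2$-orthogonal to $K_{j-1}$. By Eq.~(\ref{WH}) it is a direct sum of shifts, up to invertible factors. Counting dimensions gives
\begin{equation}\label{fred}
\begin{gathered}
W_+^N=\operatorname{ran}T_j\oplus K_{j-1},\\
\dim K_{j-1}=Nj+\dim K_{-j-1}.
\end{gathered}
\end{equation}
Let $\U\subset\G_W$ be the open set where $T_R$ is injective, or equivalently where all $|\kappa_a|\le R$. It contains $\G_R$, because for $H\in\G_R$ the product $Hf$ has no mode below $-R$.

\begin{lemma}\label{equiv}
The inclusion $\G_R\subset\U$ is a weak homotopy equivalence.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the group of matrices $M(z)$ over $W_+$ that are invertible for $|z|\le1$ and have $M(0)=\bm1$. It is contracted by $M(z)\mapsto M(sz)$, $0\le s\le1$. Its action $H\mapsto M^\dag HM$ preserves the $\kappa_a$, and hence $\U$. Consider
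\begin{equation}
\mathcal Z=\{(H,M)\in\U\times\mathcal M:\ M^\dag HM\in V_R\}.
\end{equation}
The map $(H,M)\mapsto(M^\dag HM,M)$ identifies $\mathcal Z$ with $\G_R\times\mathcal M$. So $H\mapsto(H,\bm1)$ is a homotopy equivalence $\G_R\to\mathcal Z$, and it suffices to treat the projection $\mathcal Z\to\U$.

A Hermitian loop lies in $V_R$ exactly when it has no mode above $R$. Since $M^\dag$ is invertible over $W_-$, the condition defining $\mathcal Z$ says that the columns of $M$ lie in $K_R(H)$. On $\U$ the operator $T_{-R-1}$ is onto by Eq.~(\ref{fred}), so its kernels $K_R(H)$ form a vector bundle. Evaluation at $z=0$ maps each of them onto $\mathbb C^N$, because all $\kappa_a\le R$. Therefore $\mathcal Z$ is an open subset of an affine bundle over $\U$. In particular the projection is a microfibration, meaning that homotopies of balls can be lifted for a short time.

The fiber over $H$ consists of the matrices $M_+^{-1}P$, where $P$ is polynomial, its row $a$ has degree at most $R-\kappa_a$, it is invertible for $|z|\le1$, and $P(0)=M_+(0)$. This set is nonempty and is contracted by $P(z)\mapsto P(sz)$. A microfibration with contractible fibers is a Serre fibration \cite[Lemma 2.2]{weiss}, and hence a weak equivalence.
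\end{proof}

The complement of $\U$ is the union of the sets $\Sigma_m=\{H:\dim K_{-R-1}=m\}$, $m\ge1$. The next lemma is a Hermitian counterpart of the codimension count for Birkhoff strata \cite{ps}.

\begin{lemma}\label{codim}
Each $\Sigma_m$ is locally contained in a submanifold of real codimension $d_*+2m-1$. The set $\Sigma_1$ is itself a nonempty submanifold of codimension $d_*+1$.
\end{lemma}

\begin{proof}
Fix $H_*\in\Sigma_m$ and put $K=K_{R-1}(H_*)$, which has complex dimension $NR+m$. In the factorization of $H_*$, choose $a$ with $\kappa_a\le-R-1$ and put $f_*=M_+^{-1}e_a$. This vector lies in $\ker T_R(H_*)$ and vanishes nowhere. Let $\mathcal E$ be a closed complement of that kernel. By Eq.~(\ref{fred}), for $H$ near $H_*$ the equation
\begin{equation}\label{LS}
T_R(H)f=w,\qquad f\in f_*+\mathcal E,\quad w\in K,
\end{equation}
has a unique solution, which is smooth in $H$. If $H\in\Sigma_m$, then $\ker T_R(H)$ is again a complement of $\mathcal E$, so $w(H)=0$.

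Differentiating Eq.~(\ref{LS}) at $H_*$ gives
\begin{equation}
\langle u^\dag\delta w\rangle=\langle z^Ru^\dag\,\delta H\,f_*\rangle,\qquad u\in K .
\end{equation}
The real part vanishes for all Hermitian $\delta H$ only if $z^Rf_*u^\dag$ is anti-Hermitian at every $k$. This forces $u=iz^Rsf_*$ with $s(k)$ real. Moreover $iz^Rs=(M_+u)_a\in W_+$, so $s$ is a real trigonometric polynomial of degree at most $R$. These form a space of dimension $2R+1$. The real rank of $dw$ is therefore at least
\begin{equation}
2(NR+m)-(2R+1)=d_*+2m-1,
\end{equation}
which proves the first claim.

For $m=1$, the set $\Sigma_1$ coincides locally with $\{w=0\}$, since the kernel dimension cannot exceed one nearby. For each such polynomial $s$, Eq.~(\ref{LS}) gives
\begin{equation}
\operatorname{Im}\langle(z^Rsf)^\dag w\rangle=\operatorname{Im}\langle sf^\dag Hf\rangle=0 .
\end{equation}
These $2R+1$ real linear conditions on $w\in K$ are independent at $H_*$, because $z^Rsf_*\in K$, and they remain so nearby. Thus $w$ is a section of a real bundle of rank $d_*+1$. By the rank bound it is transverse to zero, so $\Sigma_1$ is a submanifold of that codimension. It contains $\cos[(R+1)k]\sigma_x+\sin[(R+1)k]\sigma_y$, extended by decoupled orbitals.
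\end{proof}

\begin{proof}[Proof of Theorem~\ref{range}]
By Lemma~\ref{equiv} we may consider $\U\subset\G_W$. Since $W$ is separable, countably many submanifolds from Lemma~\ref{codim} cover the complement of $\U$. By the theorems of Sard and Baire, an arbitrarily small constant shift makes a smooth ball transverse to all of them. A ball of dimension at most $d_*$ then lies in $\U$. Its boundary stays in the open set $\U$ during the smoothing and the shift, which proves $d_*$-connectivity.

Now take a small $(d_*+1)$-ball that is transverse to $\Sigma_1$ and leaves $\U$ only at its center. Suppose it could be deformed into $\U$ with its boundary fixed. The original and deformed balls would together bound a $(d_*+2)$-ball. After smoothing and a small shift, this larger ball is transverse to $\Sigma_1$ and avoids every $\Sigma_m$ with $m\ge2$. The preimage of $\G_W\setminus\U$ is then a compact one-dimensional manifold with exactly one boundary point, which is impossible.
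\end{proof}

\subsection{Classification of pumps}

As a reference cycle we take the fully dimerized pump \cite{asboth}. It has $H=\bm h\cdot\bm\sigma$ with
\begin{equation}\label{alpha}
\bm h=\begin{cases}
(\sin\chi\cos k,\ \sin\chi\sin k,\ \cos\chi),&0\le\chi\le\pi,\\
(-\sin\chi,\ 0,\ \cos\chi),&\pi\le\chi\le2\pi .
\end{cases}
\end{equation}
The first half covers the unit sphere once and the second covers only an arc, so $|C|=1$. We call this cycle $\alpha$ when it is run in the direction with $C=1$. For $N>2$ we add decoupled orbitals at energies $\pm1$.

\begin{theorem}\label{pumps}
For all $N$, $n$, $R$ and $\Lambda$ as above, two pumps in $\G_R(\Lambda)$ can be deformed into one another within $\G_R(\Lambda)$ if and only if their Chern numbers agree. In particular, each can be so deformed into $\alpha^C$.
\end{theorem}

\begin{proof}
By Theorem~\ref{flat}, both $\G_R(\Lambda)$ and $\G_R$ deformation retract onto $\F_R$, so the inclusion of the first in the second is a homotopy equivalence. Since $d_*\ge2$, Theorem~\ref{range} applies both to loops and to homotopies between loops. Classes of loops in $\G_R(\Lambda)$ and in $\G_\infty$ therefore correspond bijectively. The latter are the classes of maps from the $(k,t)$ torus to the Grassmannian of $n$-planes in $\mathbb C^N$. This space is simply connected with $\pi_2=\mathbb Z$, so the maps are classified by $C$.
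\end{proof}

\section{Generalized Creutz ladder}\label{sec3}

The deformations above may use every coupling of range $R$, whereas a particular model offers fewer. For two bands and $R=1$ we have $H=\varepsilon(k)\bm1+\bm h(k)\cdot\bm\sigma$ with
\begin{equation}
\bm h(k)=\bm a+\bm b\cos k+\bm c\sin k .
\end{equation}
The ladder of Ref.~\cite{lv} has leg hopping $t_he^{\pm i\theta}$, rung hopping $t_ve^{-i\phi}$, real diagonal hoppings $t_1,t_2$ and imbalance $\Delta$. It corresponds to
\begin{equation}\label{creutz}
\begin{aligned}
\bm a&=(t_v\cos\phi,\ t_v\sin\phi,\ \Delta),\\
\bm b&=(t_1+t_2,\ 0,\ 0),\\
\bm c&=(0,\ t_1-t_2,\ 2t_h\sin\theta).
\end{aligned}
\end{equation}
The term $\varepsilon=2t_h\cos\theta\cos k$ can be scaled to zero at fixed $\bm h$ without closing the gap, so we omit it.

More generally, let $\bm a$ be arbitrary and let $(\bm b,\bm c)$ range over a linear subspace $\mathcal L\subset\mathbb R^6$. Denote by $\mathcal X_{\mathcal L}$ the set of such models with $\bm h(k)\neq0$ for all $k$. The $\bm h$-circle bounds the elliptical disk $\{\bm a+x\bm b+y\bm c: x^2+y^2\le1\}$. We call the subset of $\mathcal X_{\mathcal L}$ where this disk contains the origin the wall.

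\begin{theorem}\label{words}
The fundamental group of $\mathcal X_{\mathcal L}$ is free, with one generator for each component of $\{(\bm b,\bm c)\in\mathcal L:\bm b\times\bm c\ne0\}$. A cycle is represented by the word of its signed wall crossings, and $C$ is the sum of the exponents.
\end{theorem}

\begin{proof}
If $\bm b\times\bm c=0$, the disk coincides with the curve $\bm h(k)$ and misses the origin. The wall is thus parametrized by $\bm b\times\bm c\neq0$ and $\bm a=-x\bm b-y\bm c$ with $x^2+y^2<1$, and its components are the stated ones. It is a closed smooth hypersurface in $\mathcal X_{\mathcal L}$, whose two sides are distinguished by the sign of $\bm a\cdot(\bm b\times\bm c)$. Shrinking $\bm b$ and $\bm c$ to zero retracts its complement onto $\{\bm a\neq0\}$, which is simply connected.

Every loop is therefore homotopic to a product of loops that cross the wall once. The class of each factor depends only on the component crossed and on the direction. These classes satisfy no relations, since collapsing everything outside a collar of the wall maps them to the free generators of a wedge of circles.

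For $\mathcal L=\mathbb R^6$ the wall is connected, and $\alpha$ crosses it once, at $\chi=\pi/2$. We call this direction positive. For any $\mathcal L$, a loop with one positive crossing is homotopic to $\alpha$ in $\mathcal X_{\mathbb R^6}$ and so has $C=1$. The last claim follows because $C$ is additive.
\end{proof}

When the circle moves rigidly, the signed number of passages of the origin through its disk is the linking number of Ref.~\cite{lv}. The same count underlies the edge-state argument of Ref.~\cite{mong}. Theorem~\ref{words} identifies what this count omits. For the ladder (\ref{creutz}), $\bm b\times\bm c\neq0$ means $t_1+t_2\neq0$ and $\bm c\ne0$. There are two components, labeled by the sign of $t_1+t_2$. Two cycles are thus equivalent within the ladder exactly when their two-letter words agree up to cancellations and cyclic permutations.

\section{Modulation schemes and quantum pump}\label{sec4}

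\subsection{Quantum pump with flat bands}

Traceless two-band Hamiltonians are those fixed by $H\mapsto-\sigma_yH^*\sigma_y$. Theorem~\ref{flat} therefore acts directly on the graphical representation. It carries any family of $\bm h$-curves in the shell $\Lambda^{-1}\le|\bm h|\le\Lambda$ onto the unit sphere, without leaving the shell or adding harmonics in $k$. For $R=1$, flatness means that $\bm a,\bm b,\bm c$ are mutually orthogonal, with $|\bm b|=|\bm c|$ and $|\bm a|^2+|\bm b|^2=1$. Every pump thus becomes a motion of round circles on the sphere, and $C$ counts with signs the moments at which the circle is a great circle.

\subsection{Quantum pump with positive diagonal hopping}

The cycle (\ref{alpha}) lies in the ladder. One sets $t_h=t_2=\phi=0$ and $\Delta=\cos\chi$, with $(t_1,t_v)=(\sin\chi,0)$ in the first half and $(0,-\sin\chi)$ in the second. It is the generator belonging to $t_1+t_2>0$. Any cycle that keeps $t_1+t_2>0$ meets only this component of the wall, so it can be deformed into $\alpha^C$ within the ladder. This covers all three modulation strategies of Ref.~\cite{lv}. Up to the direction of traversal, their schemes with unit charge are equivalent to one another, and their scheme with $C=2$ is equivalent to any of these run twice.

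\subsection{Quantum pump with sign reversal of the diagonal hopping}

Let $\beta$ be obtained from $\alpha$ by $t_1\to-t_1$. This reverses both $\bm b$ and $\bm c$, so $\beta$ crosses the other component once, in the positive direction. Both cycles start at $\bm h=(0,0,1)$ and have $C=1$, yet they are inequivalent in the ladder. The cycle $\alpha\beta\alpha^{-1}\beta^{-1}$ has no net crossing of either component, and still it cannot be contracted there. These obstructions disappear once all nearest-neighbor couplings are allowed, as Theorem~\ref{pumps} requires. Explicitly, turning the phase of $t_1$ from $0$ to $\pi$ deforms $\alpha$ into $\beta$ through flat pumps.

\section{Summary}\label{sec5}

We have shown that one-dimensional band insulators can be flattened continuously, at fixed hopping range and within their original spectral window. Without symmetry constraints, the space of range-$R$ insulators approximates the unrestricted one with connectivity exactly $2R(N-1)$. The Chern number is consequently a complete invariant of pumps for every band number, range and window. In the generalized Creutz ladder it is the exponent sum of a finer invariant, a cyclic word in two letters.

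Transverse momenta can also serve as parameters. By Theorems~\ref{flat} and \ref{range}, any $N$-band insulator in at most $2N-1$ dimensions can be deformed into an exactly flat one with nearest-neighbor hopping along a chosen direction. This includes two-band Chern and Hopf insulators. For Chern insulators, Refs.~\cite{chen,sathe} show that the range cannot be kept finite in the second direction as well. Our results assume noninteracting particles, spatial periodicity and a Fermi level in the gap. Aperiodic chains, and the analog of $d_*$ in the other symmetry classes, are not treated here.

\end{document}
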